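\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathbf{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\def\mn{\medskip\noindent}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Geometric selection of crystals in three dimensions: \\ a proof of the $2/5$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polycrystalline film grows from many randomly oriented seeds on a substrate. Grains whose fastest direction is nearly vertical bury the others, so the film coarsens as it thickens. Mean-field arguments and simulations indicate that in three dimensions the grain size at time $t$ is of order $t^{2/5}$. In this paper we prove this law for the van der Drift model, in which grains block one another, for every convex polyhedral crystal shape. We show that the relief of the surface has the same order, that the tilts of the survivors are of order $t^{-2/5}$, and that the chance of surviving with tilt $\xi t^{-2/5}$ has a logarithm of order $-\xi^3$. For crystals with conical tips we find the exact asymptotics in terms of a kinetic equation. Analogous results hold in all higher dimensions.
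\end{abstract}

\section{Introduction}

When crystals grow from a flat wall, as in a mineral vein or a vapor-deposited diamond film, they compete for space. A grain whose direction of fastest growth points away from the wall gains height on its neighbors and eventually covers them. The number of exposed grains falls, and those that remain acquire a common orientation, called a texture. Kolmogorov (1949) studied this effect under the name geometric selection, and van der Drift (1967) proposed it as the explanation of texture in deposited layers. In the model that bears his name, all seeds appear at time 0 with independent orientations, and each grows with a fixed shape wherever other grains do not obstruct it.

The basic question is how fast the grain size grows. In the plane the exponent is $1/2$. This goes back to Kolmogorov; see also Thijssen et al.~(1992) and, for needles, Krapivsky et al.~(2019). The three-dimensional case is more delicate, since grains can pass one another. Thijssen et al.~(1992) derived the exponent $1/4$. The value $2/5$, supported by a mean-field argument and by simulations, appears in Thijssen (1995). It agrees with the simulations of faceted films by Smereka et al.~(2005) and Ophus et al.~(2009), and is now the accepted prediction. To our knowledge it has not been proved for any crystal shape.

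There are two obstacles. First, a faceted grain need not die when its tip is buried. Its edges may protrude from the grain that covered the tip, and it can continue to grow from there. Second, the film is not the union of freely growing crystals, and it is not monotone in the set of seeds: a grain that ought to bury another may itself be blocked by a third.

In this paper we prove the $2/5$ law with both effects present. We state the results in the next two subsections and prove them in Sections \ref{prelim}--\ref{conesec}.

\subsection{Sharp tips}

The substrate is $\R^m$ with $m\ge2$, the physical case being $m=2$. The film occupies $H=\R^m\times[0,\infty)$. We write $z=(x,y)$ for its points, identify $x$ with $(x,0)$, and let $\e$ be the vertical unit vector.

An unobstructed crystal has shape $tK$ at time $t$. Here $K\subset\R^{m+1}$ is compact and convex, contains the ball of radius $r>0$ about 0, and has $\max_{w\in K}|w|=1$. The points of $P=\{p\in K:|p|=1\}$ are its \emph{tips}. We suppose that for some $\kappa>0$,
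$$
1-w\cdot p\ge\kappa|w-p|\quad\hbox{for all $w\in K$ and $p\in P$.} \leqno(\ast)
$$
Every polytope satisfies $(\ast)$, since by convexity it suffices to check the vertices $w$.

The seeds $\omega_i=(x_i,R_i)$ form a Poisson process $\Pi$ on $\R^m\times SO(m+1)$, whose intensity $\mu$ is Lebesgue measure times Haar probability measure. Put $K_i=R_iK$. A \emph{film} consists of a continuous solidification time $T:H\to[0,\infty)$ and closed grains $G_i$ covering $H$, with $x_i\in G_i$ and $T(x_i)=0$, that obey Huygens' principle in the following form.

\begin{itemize}
\item[(G1)] \emph{A grain grows only from its own exposed surface.} For each $z\in G_i$ there is a path $\gamma:[0,T(z)]\to G_i$ from $x_i$ to $z$ with $T(\gamma(s))=s$ and $\gamma(s')-\gamma(s)\in(s'-s)K_i$ for $s<s'$. We call $\gamma$ a \emph{growth path}.
\item[(G2)] \emph{Growth is at full speed.} If $s\ge0$, the segment from $z$ to $z+sw$ lies in $H$, and $w\in K_i$ for every grain $G_i$ that meets this segment, then $T(z+sw)\le T(z)+s$.
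\end{itemize}

Films always exist (Lemma \ref{exist}). Grains may share points that they reach simultaneously, and we do not need uniqueness. Each estimate below is proved by finding an event, determined by the seeds, that forces the conclusion in \emph{every} film. We may therefore select a film by any rule. If the rule is not measurable, the results hold for both inner and outer probabilities.

Grain $i$ is \emph{alive} at time $t$ if $T(z)=t$ for some $z\in G_i$. By (G1) it is then alive at all earlier times. Let $q_t(\omega)$ be the probability that a seed added to $\Pi$ at $\omega$ is alive at time $t$. The expected number of survivors per unit area of substrate is
$$
n(t)=\int_{x\in[0,1]^m}q_t(\omega)\,\mu(d\omega),
$$
and the grain size is $n(t)^{-1/m}$. Let
$$
\beta=\frac{m}{3m-1},
$$
which is $2/5$ when $m=2$. In the theorems, $c$ and $C$ are positive constants that depend only on $K$.

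\begin{theorem}\label{thdens}
If $(\ast)$ holds, then for all $t\ge1$,
$$
c\,t^{-m\beta}\le n(t)\le C\,t^{-m\beta}.
$$
The same bounds hold for the density of grains that reach height $t$.
\end{theorem}

The exponent can be guessed from the usual mean-field count. Take $m=2$ and suppose that the survivors at time $t$ are tilted by angles of order $\theta$. Their density is of order $\theta^2$. The heights of their tips differ by about $\theta^2t$, so one tip buries another when they come within distance about $\theta^2t$. Each tip has drifted sideways by about $\theta t$. The number of encounters is therefore about $\theta^2\cdot\theta^2t\cdot\theta t$, which is of order 1 when $\theta=t^{-2/5}$.

This count leads quickly to the lower bound. For the upper bound we follow all possible growth paths of a grain instead of its tip. A path can swerve around an obstacle only by losing a comparable amount of height. While its loss of height doubles, it must therefore spend a fixed fraction of the time in a narrow straight tube. We show that all such tubes are likely to be cut by grains that have never been obstructed.

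Our next result describes the texture. The \emph{leading tip} of a seed $\omega=(x,R)$ is the point $p$ of $RP$ closest to $\e$, and its \emph{tilt} $\theta$ is the angle between $p$ and $\e$. We write $p=(v,\cos\theta)$. For $V\in\R^m$, let $\omega_t(V)$ denote any seed with $v=t^{-\beta}V$ and $\theta<\pi/2$.

\begin{theorem}\label{thtext}
If $(\ast)$ holds, then for all $\omega$ and $t\ge1$,
\begin{equation}\label{qupper}
q_t(\omega)\le C\exp\left(-c(t^\beta\theta)^{2m-1}\right),
\end{equation}
and for all $V\ne0$,
\begin{equation}\label{qlower}
\liminf_{t\to\infty}q_t(\omega_t(V))\ge\exp\left(-C|V|^{2m-1}\right).
\end{equation}
\end{theorem}

\noindent
Thus in three dimensions the rescaled texture has a cubic exponential tail, and in particular it is not Gaussian.

To measure the relief of the surface, define the \emph{lag} of $z=(x,y)$ by
$$
D(z)=T(z)-y.
$$
An unobstructed tip with tilt of order $h^{-\beta}$ reaches height $h$ with a lag of order $h^{1-2\beta}$. A typical point is much further behind.

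\begin{theorem}\label{thlag}
If $(\ast)$ holds, then for all $x\in\R^m$, $h\ge1$ and $\lambda>0$,
$$
\Pr(D(x,h)>\lambda h^\beta)\le Ce^{-c\lambda^m}\quad\hbox{and}\quad
\Pr(D(x,h)\le\lambda h^\beta)\le C\lambda^m.
$$
\end{theorem}

\subsection{Conical tips}

We can say more when the tips are round cones. Suppose that $P$ is finite and that for some $\alpha>0$,
$$
\hbox{near each $p\in P$, $K$ coincides with }\{w:1-w\cdot p\ge\alpha|w-(w\cdot p)p|\}. \leqno(\ast\ast)
$$
By convexity $K$ is contained in each of these cones, so $(\ast)$ holds. Let $g_0$ be the number of tips divided by the area of the unit sphere in $\R^{m+1}$. Let $c_*$ be $g_0(2\alpha)^{1-m}$ times the volume of the unit ball in $\R^{m-1}$.

\begin{theorem}\label{thcone}
Suppose $(\ast\ast)$ holds. There is a unique measurable $f:\R^m\times[0,1]\to[0,1]$ with
\begin{equation}\label{kin}
f(V,S)=\exp\left(-c_*\int_0^S\!\!\int_{|W|<|V|}\!|V-W|\,\bigl[\sigma(|V|^2-|W|^2)\bigr]^{m-1}f(W,\sigma)\,dW\,d\sigma\right),
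\end{equation}
and $f(V,S)=f(S^\beta V,1)$. As $t\to\infty$, $q_t(\omega_t(V))\to f(V,1)$ for all $V\ne0$, and
$$
t^{m\beta}n(t)\to g_0\int_{\R^m}f(V,1)\,dV\in(0,\infty).
$$
\end{theorem}

\noindent
For these shapes, then, mean-field theory gives the constant as well as the exponent. The reason is a separation of scales. When $m=2$, tips interact at distance $t^{1/5}$, are spaced $t^{2/5}$ apart, and drift a distance $t^{3/5}$. This is the Boltzmann--Grad regime of a dilute gas, and we use the method of collision trees from that subject; see Lanford (1975) and Spohn (1978). The additional work is to show that an encounter kills the whole of the lower grain.

Section \ref{prelim} contains the deterministic facts that we need. Theorems \ref{thdens} and \ref{thlag} and the bound \eqref{qupper} are proved in Section \ref{denssec}, the bound \eqref{qlower} in Section \ref{textsec}, and Theorem \ref{thcone} in Section \ref{conesec}. Section \ref{discsec} discusses the results and what remains open.

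\section{Preliminaries}\label{prelim}

Constants $c$ and $C$ may differ from one occurrence to the next. We use two standard facts about Poisson processes; see Last and Penrose (2017), Chapters 4 and 20. The \emph{Mecke formula} says that for $\Psi\ge0$, the expected sum of $\Psi(\omega_1,\dots,\omega_n,\Pi)$ over $n$-tuples of distinct points of $\Pi$ is
$$
\int E\,\Psi(\omega_1,\dots,\omega_n,\Pi\cup\{\omega_1,\dots,\omega_n\})\,d\mu^n .
$$
The \emph{Harris inequality} says that decreasing events are positively correlated. We discard the null event on which the positions of the seeds are not distinct and locally finite, or two tilts are equal.

\begin{lemma}\label{exist}
A film exists.
\end{lemma}

\begin{proof}
Let $\|w\|_i=\min\{s\ge0:w\in sK_i\}$, so that $|w|\le\|w\|_i\le|w|/r$. Work on the lattice $\delta^2\mathbb{Z}^{m+1}\cap H$, and give each seed a nearest site at time 0. A site $z$ acquired by grain $i$ at time $T_\delta(z)$ bids $T_\delta(z)+\|z'-z\|_i$ for each site $z'$ within distance $\delta$. Each site is acquired at the time of its lowest bid, by the grain that made it. All ties go to the lowest index. Each step takes time at least $\delta^2$, so this is well defined.

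A segment in $H$ of length at least $\delta$ can be followed by lattice steps, each within $O(\delta^2)$ of a parallel vector whose length is in $[\delta/4,\delta/2]$. Hence the $T_\delta$ are uniformly Lipschitz, and we extend them to $H$ with this property. Along a subsequence, $T_\delta\to T$ locally uniformly and, for each $i$, the set of sites of grain $i$ converges in the Kuratowski sense to a closed set $G_i$.

A site of grain $i$ has $T_\delta(z)\ge|z-x_i|-O(\delta^2)$. So only a fixed finite set of grains can visit a given compact set, and the $G_i$ cover $H$. Chains of successful bids, interpolated linearly in time, have velocities in $K_i$, and their subsequential limits are growth paths. This gives (G1). For small $\delta$, a neighborhood of the segment in (G2) contains only sites of grains whose limits meet the segment. Following the segment as above then takes time at most $s+O(\delta)$. This gives (G2).
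\end{proof}

From now on the film is arbitrary. By (G1), $T(z)\ge|z-x_i|$ on $G_i$, so a compact set meets finitely many grains. By (G2) with $|w|=r$,
\begin{equation}\label{lip}
|T(z)-T(z')|\le|z-z'|/r .
\end{equation}
Let $\theta_0=\kappa/2$. Taking $w=0$ in $(\ast)$ shows that $\theta_0\le1/2$.

\begin{lemma}\label{geom}
There is $A\ge1$ such that $\theta_i^2+|w-p_i|\le A(1-w\cdot\e)$ for every seed $i$ and $w\in K_i$. If $\theta_i\le\theta_0$, then also $w\cdot\e\le\cos\theta_i$.
\end{lemma}

\begin{proof}
If $\theta_i\le\theta_0$, then $|p_i-\e|\le\kappa/2$, so $(\ast)$ gives $(p_i-w)\cdot\e\ge(\kappa/2)|w-p_i|$. Both claims follow, since $1-w\cdot\e=(1-\cos\theta_i)+(p_i-w)\cdot\e$. On the compact set of rotations with tilt at least $\theta_0$, the continuous function $\min_{w\in RK}(1-w\cdot\e)$ is positive, while $\theta_i^2+|w-p_i|$ is bounded.
\end{proof}

It follows that the lag is nondecreasing along a growth path $\gamma$ of grain $i$, and that for $s<s'$,
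\begin{equation}\label{straight}
|\gamma(s')-\gamma(s)-(s'-s)p_i|\le A\,[D(\gamma(s'))-D(\gamma(s))].
\end{equation}
In the same way,
\begin{equation}\label{lagbd}
\theta_i^2\,T(z)+|z-x_i-T(z)p_i|\le A\,D(z)\qquad\hbox{for }z\in G_i .
\end{equation}

By $(\ast)$, distinct tips are at least $2\kappa$ apart, so at most one lies within angle $\theta_0$ of $\e$. Under Haar measure each tip is uniform on the sphere. Hence on $\{\theta\le\theta_0\}$ the vector $v$ has density $g(v)=g_0(1-|v|^2)^{-1/2}$, and
\begin{equation}\label{tilt}
c\varphi^m\le\Pr(\theta\le\varphi)\le C\varphi^m\qquad\hbox{for }0<\varphi\le\pi .
\end{equation}

Say that the tip of $j$ is \emph{intact} at time $t$ if $x_j+sp_j\in G_j$ and $T(x_j+sp_j)=s$ for all $s\le t$. Let $\theta_1=\theta_0/\sqrt A$.

\begin{lemma}\label{intact}
Suppose that $\theta_j\le\theta_1$ and the tip of $j$ is not intact at time $t$. Then there are $s\in(0,t)$ and a seed $k$ with $\theta_k<\theta_j$ such that $z=x_j+sp_j$ lies in $G_k$, $T(z)=s$, and
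\begin{equation}\label{threat}
|x_k-x_j+s(v_k-v_j)|\le A\theta_j^2s .
\end{equation}
\end{lemma}

\begin{proof}
Let $s$ be the first time in $[0,t]$ at which $x_j+sp_j$ lies in a grain $G_k$ with $k\ne j$, and let $s=t$ if there is none. Since $T(x_j)=0$, we have $s>0$. For $s'<s$, the point $x_j+s'p_j$ lies in $G_j$, and its solidification time is at most $s'$ by (G2) and at least $s'$ by (G1). By continuity the tip is intact at time $s$. Hence $s<t$ and $k$ exists.

Now $D(z)=s(1-\cos\theta_j)\le s\theta_j^2$, so \eqref{lagbd} gives \eqref{threat} and $\theta_k\le\theta_0$. The last claim of Lemma \ref{geom}, with $w=(z-x_k)/s$, gives $\cos\theta_j\le\cos\theta_k$.
\end{proof}

\section{Sharp tips, density and relief}\label{denssec}

We first find grains that are certain to survive. Fix a small constant $a\le\min\{\theta_1,1/8,(8A)^{-1/2}\}$, to be specified in Lemma \ref{iso}. Let $t\ge1$ and $0<\varphi\le at^{-\beta}$, and let $\Omega_\varphi$ be the set of $\omega$ with tilt at most $\varphi$. Call $\omega,\omega'\in\Omega_\varphi$ \emph{neighbors} if
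$$
|x-x'+s(v-v')|\le2A\varphi^2t\quad\hbox{for some }s\in[0,2t].
$$
A seed of $\Pi\cap\Omega_\varphi$ is \emph{$(t,\varphi)$-isolated} if no other seed is its neighbor. For given $\omega$ and $v'$, the admissible $x'$ lie within $2A\varphi^2t$ of a segment of length at most $4\varphi t$. So the neighbors of $\omega$ have $\mu$-measure at most
$$
C\varphi^m(\varphi^2t)^{m-1}\varphi t\le Ca^{3m-1}=:M .
$$

By Lemma \ref{intact}, the tip of an isolated seed $j$ is intact at time $2t$. Put $u_j=v_j/\cos\theta_j$, so that $|u_j|\le2\varphi\le1$. For $0\le y\le t$, the tip passes through $(x_j+yu_j,y)$ with lag $y(\sec\theta_j-1)\le\varphi^2t$. By \eqref{lip},
\begin{equation}\label{shield}
D(x,y)\le\varphi^2t+|x-x_j-yu_j|/r\qquad\hbox{for all $x\in\R^m$, $0\le y\le t$.}
\end{equation}
This bound holds no matter which grain occupies $(x,y)$, which is how we get around the lack of monotonicity.

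\begin{lemma}\label{iso}
If $a$ is small enough, then for every $Q\subset\Omega_\varphi$ of finite measure,
$$
\Pr(Q\hbox{ contains no isolated seed})\le2e^{-\mu(Q)/8}.
$$
\end{lemma}

\begin{proof}
A \emph{star} is a seed together with a nonempty set of seeds that are its neighbors. Give a star with $l$ vertices the weight $e^l$. Separating the cases in which the center or a leaf lies in $Q$, the Mecke formula bounds the expected total weight of the stars that meet $Q$ by
$$
\mu(Q)\left[e(e^{eM}-1)+e^2Me^{eM}\right].
$$
Choose $a$ so that this is at most $\mu(Q)/4$. Let $Z$ be the sum, over all finite collections of disjoint stars that meet $Q$, of the product of their weights. By the Mecke formula again,
$$
EZ\le\sum_{n\ge0}(\mu(Q)/4)^n/n!=e^{\mu(Q)/4}.
$$

Suppose no seed in $Q$ is isolated. Join each of them to one neighbor, and keep a minimal set of these edges that covers the same vertices. Its components are disjoint stars that meet $Q$, so $Z\ge\exp|\Pi\cap Q|$. The probability in question is therefore at most
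$$
\Pr(|\Pi\cap Q|\le\mu(Q)/2)+\Pr(Z\ge e^{\mu(Q)/2})\le e^{-\mu(Q)/8}+e^{-\mu(Q)/4},
$$
by the Chernoff and Markov inequalities.
\end{proof}

The next lemma is the main step. It says that a grain that has fallen behind cannot keep dodging the isolated grains.

\begin{lemma}\label{escape}
Let $\omega$ be an added seed with tilt $\theta$, let $t\ge1$, and let $J\subset[0,t]$ be a closed interval of length $\tau>0$. Suppose that
$$
0<\varphi\le\min\{at^{-\beta},\theta/8\},\qquad d\ge\max\{4\varphi^2t,\ \theta^2\tau/A\},
$$
and put $X=\varphi^md^{m-1}\theta\tau$. There is a deterministic family of \emph{test sets} $Q\subset\Omega_\varphi$, arranged in levels $k=0,1,\dots$, such that:
\begin{itemize}
\item[(i)] level $k$ has at most $C(k+1)^2$ sets, each of finite measure at least $c(k+1)X$;
\item[(ii)] if every test set contains a $(t,\varphi)$-isolated seed, then no growth path of $\omega$ is defined, with lag at least $d$, throughout $J$.
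\end{itemize}
The probability that some test set contains no isolated seed is at most $Ce^{-cX}$.
\end{lemma}

\begin{proof}
Let $x$ be the position of $\omega$ and $p=(v,\cos\theta)$ its leading tip. Put $\eta=r/10$ and $d_k=2^kd$. Fix an integer $N\ge A/\eta$ and a finite $\eta$-net $\mathcal N$ of the ball of radius $2A$ about 0 in $\R^{m+1}$. At level $k$, cut $J$ into $4N(k+1)^2$ equal \emph{grid intervals}. For each grid interval $I$ and each $b\in\mathcal N$, define a segment and a test set by
\begin{align}
\Sigma&=\{x+sp+d_kb:s\in I\},\nonumber\\
Q&=\{\omega_j\in\Omega_\varphi:|x'-x_j-y'u_j|\le\eta d_k\hbox{ for some }(x',y')\in\Sigma\}.\label{test}
\end{align}

To prove (i), fix $u_j$. The admissible $x_j$ form the $\eta d_k$-neighborhood of a segment of length $l=|I|\,|v-u_j\cos\theta|$. This set has volume at least $cd_k^{m-1}(d_k+l)$. If $\theta\le\pi/2$, then $l\ge|I|(\sin\theta-2\varphi)\ge\theta|I|/4$. If $\theta>\pi/2$, then $d_k\ge\theta|I|/A$. In both cases \eqref{tilt} gives
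$$
\mu(Q)\ge c\varphi^md_k^{m-1}\theta|I|\ge c\,\frac{2^{k(m-1)}}{(k+1)^2}\,X\ge c(k+1)X,
$$
where the last step uses $m\ge2$.

To prove (ii), suppose that $\gamma$ is such a path. The intervals
$$
J_k=\{s\in J:d_k\le D(\gamma(s))<2d_k\}
$$
cover $J$. Since $\sum_k(k+1)^{-2}<2$, some $J_k$ is longer than $\tau/(2(k+1)^2)$. Divide it into $N$ intervals on each of which the lag increases by at most $d_k/N$. The longest of these contains a grid interval $I$ of level $k$, with left endpoint $s_0$, say. By \eqref{lagbd} and \eqref{straight}, for $s\in I$,
$$
|\gamma(s_0)-x-s_0p|\le2Ad_k,\qquad|\gamma(s)-\gamma(s_0)-(s-s_0)p|\le\eta d_k .
$$
Hence there is $b\in\mathcal N$ with $|\gamma(s)-x-sp-d_kb|\le2\eta d_k$ for all $s\in I$.

Let $j$ be an isolated seed in the test set of $(I,b)$. Since $|u_j|\le1$, for some $s\in I$ the point $\gamma(s)=(x'',y'')$ has $|x''-x_j-y''u_j|\le5\eta d_k$. Also $0\le y''\le s\le t$. So \eqref{shield} gives $D(\gamma(s))\le d_k/4+d_k/2$, which contradicts $s\in J_k$.

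Finally, by Lemma \ref{iso} the probability in the last claim is at most $\sum_kC(k+1)^2e^{-c(k+1)X}$. This is at most $Ce^{-cX}$ if $X\ge1$, and the claim is trivial if $X<1$.
\end{proof}

\begin{proof}[Proof of \eqref{qupper}]
We may assume that $\theta\ge t^{-\beta}$. Apply Lemma \ref{escape} with
\begin{equation}\label{choice}
J=[t/2,t],\qquad\varphi=at^{-\beta},\qquad d=\theta^2t/(2A).
\end{equation}
Its hypotheses hold by the choice of $a$. If $\omega$ is alive at time $t$, it has a growth path on $[0,t]$, and by \eqref{lagbd} the lag of this path is at least $d$ on $J$. Since $m-m\beta=(2m-1)\beta$, we have $X=c(t^\beta\theta)^{2m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thdens}]
Integrating \eqref{qupper} with the help of \eqref{tilt} gives $n(t)\le Ct^{-m\beta}$, and a grain that reaches height $t$ is alive at time $t$. For the lower bound take $\varphi=at^{-\beta}$. A seed added in $\Omega_\varphi$ is isolated with probability at least $e^{-M}$. In that case it is alive at time $t$ and reaches height $t$. Now use \eqref{tilt}.
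\end{proof}

\begin{proof}[Proof of Theorem \ref{thlag}]
For the first bound we may assume $\lambda\ge2$. Take $t=h$ and $\varphi=ah^{-\beta}$. Then $\varphi^2h\le h^\beta$, because $\beta>1/3$. The set
$$
\{\omega_j\in\Omega_\varphi:|x-x_j-hu_j|\le r\lambda h^\beta/2\}
$$
has measure at least $c\lambda^m$. If it contains an isolated seed, then $D(x,h)\le\lambda h^\beta$ by \eqref{shield}. So Lemma \ref{iso} gives the first bound.

If $D(x,h)\le\lambda h^\beta$ and $(x,h)\in G_j$, then $j$ is alive at time $h$, and \eqref{lagbd} gives $|x-x_j-hv_j|\le(A+1)\lambda h^\beta$. By the Mecke formula and \eqref{qupper}, the expected number of such seeds is at most $C(\lambda h^\beta)^mh^{-m\beta}$.
\end{proof}

\section{Sharp tips, texture}\label{textsec}

In this section and the next, $\ep=t^{-\beta}$, so that $\ep^{3m-1}t^m=1$. Limits are taken as $t\to\infty$. The constants in $O(\cdot)$ may depend on any parameter that is held fixed.

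Let $\omega$ and $\omega'$ have tilts below $\theta_0$, with $v=\ep V$ and $v'\ne v$. The \emph{coordinates} $(W,S,B)$ of $\omega'$ relative to $\omega$ are defined by
$$
v'=\ep W,\qquad x'=x+St(v-v')+\ep^2tB,\qquad B\perp V-W .
$$
Then
\begin{equation}\label{sep}
x'-x+s(v'-v)=(St-s)(v-v')+\ep^2tB,
\end{equation}
so the horizontal distance between the unobstructed tips is smallest at time $St$, when it equals $\ep^2t|B|$. The Jacobian of the change of variables is $\ep^m\cdot\ep t|V-W|\cdot(\ep^2t)^{m-1}=|V-W|$, so $\mu$ becomes
\begin{equation}\label{jac}
g(\ep W)\,|V-W|\,dW\,dS\,dB .
\end{equation}

Given a constant $\Lambda$, let $\cC(\omega)$ be the set of $\omega'$ with $\theta'<\theta$ for which \eqref{sep} has norm at most $\Lambda\ep^2t$ at some $s\in[0,2t]$. We call these the \emph{children} of $\omega$. The set $\cC(\omega)$ consists of the cylinder
\begin{equation}\label{cyl}
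|W|<|V|,\qquad0\le S\le2,\qquad|B|\le\Lambda,
\end{equation}
together with two end caps, which have measure $O(\ep^m(\ep^2t)^m)=O(\ep)$. In particular $\mu(\cC(\omega))=O(1)$.

\begin{lemma}\label{recoll}
Let $\omega,\omega'$ depend on $t$, with $v=\ep V$ and $v'=\ep V'$ for fixed $V\ne V'$, and suppose that $(x-x')/(\ep t)$ converges. Let $\omega''$ have fixed coordinates $(W,S,B)$ relative to $\omega$. For almost every $(W,S,B)$, neither of $\omega',\omega''$ is a child of the other when $t$ is large. Consequently $\mu(\cC(\omega)\cap\cC(\omega'))\to0$.
\end{lemma}

\begin{proof}
Let $Z$ be the limit, and put $Z_S=Z+S(V-V')$. Uniformly in $\sigma\in[0,2]$,
$$
\frac{x''-x'+\sigma t(v''-v')}{\ep t}\to Z_S+(\sigma-S)(W-V').
$$
We have $Z_S=0$ for at most one $S$. For any other $S$, the right side can vanish only if $W-V'$ is parallel to $Z_S$, and such $W$ form a null set because $m\ge2$. Outside these exceptions the distance between the two tips stays of order $\ep t$, which is much larger than $\ep^2t$. The last claim follows by bounded convergence on \eqref{cyl}.
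\end{proof}

\begin{proof}[Proof of \eqref{qlower}]
Let $\omega=\omega_t(V)$. Let $F$ be the set of $\omega'$ with $\theta'<\theta$ such that
$$
|x'-x+s(v'-v)|\le A\theta^2s
$$
for some $s\in(0,t]$, and let $s(\omega')$ be the infimum of these $s$. For large $t$ we have $F\subset\cC(\omega)$ whenever $\Lambda\ge2A|V|^2$, so $\mu(F)=O(1)$.

Call $\omega'\in F$ \emph{harmless} if $s(\omega')\ge1$, $\theta'\ge s(\omega')^{-\beta}$, and $Q\setminus F$ contains an isolated seed for every test set $Q$ of $\omega'$. Here the test sets and isolation refer to the parameters \eqref{choice}, with $(t,\theta)$ replaced by $(s(\omega'),\theta')$. As in the proof of \eqref{qupper}, a harmless seed is not alive at time $s(\omega')$. Let $Y$ be the number of seeds in $\Pi\cap F$ that are not harmless. If $Y=0$, then by Lemma \ref{intact} the tip of $\omega$ is intact at time $t$.

Partition $F$ into finitely many sets $F_l$ of small measure, and write $Y=\sum_lY_l$ accordingly. Given $\Pi\setminus F$, each $Y_l$ is an increasing function of $\Pi\cap F$, since adding seeds can only destroy isolation. By the Harris inequality,
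$$
\Pr(Y=0\mid\Pi\setminus F)\ge\prod_l\bigl(1-E[Y_l\mid\Pi\setminus F]\bigr).
$$
Since $E[Y_l\mid\Pi\setminus F]\le\mu(F_l)$, the product tends to $\exp(-E[Y\mid\Pi\setminus F])$ as the partition is refined. Jensen's inequality and the Mecke formula now give
\begin{equation}\label{harris}
q_t(\omega)\ge e^{-EY},\qquad EY=\int_F\Pr(\omega'\hbox{ is not harmless})\,\mu(d\omega').
\end{equation}

Fix the coordinates $(W,S,B)$ of $\omega'$, and consider times $t\to\infty$ at which $\omega'\in F$. By \eqref{sep}, $s(\omega')/t\to S$, and we must have $0\le S\le1$ and $|B|\le A|V|^2S$. We claim that
\begin{equation}\label{harm}
\limsup\Pr(\omega'\hbox{ is not harmless})\le C\exp\left(-c(|W|S^\beta)^{2m-1}\right),
\end{equation}
with constants that depend only on $K$. We may assume that $|W|S^\beta>1$, so that the first two conditions for being harmless hold for large $t$. By Lemma \ref{iso}, the probability is then at most
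$$
\sum_Q2e^{-\mu(Q)/8}\,e^{\mu(Q\cap F)/8}.
$$
The last factor is bounded uniformly in $Q$ and $t$. At a fixed level $k$ we have $d_k=O(\ep^2t)$, and in \eqref{test} the height $y'$ corresponding to time $s$ satisfies $y'u_j=sv_j+O(\ep^3t)$. So all test sets of level $k$ lie in $\cC(\omega')$ for a suitable $\Lambda$, and Lemma \ref{recoll} shows that $\mu(Q\cap F)\to0$ for these sets. Lemma \ref{escape}(i) and dominated convergence in $k$ give \eqref{harm}.

The integrand in \eqref{harris} is at most 1. So Fatou's lemma on \eqref{cyl}, together with \eqref{jac} and $|V-W|\le2|V|$, gives
\begin{align*}
\limsup EY&\le C|V|\int_0^1(|V|^2S)^{m-1}\int_{\R^m}\exp\left(-c(|W|S^\beta)^{2m-1}\right)dW\,dS\\
&\le C|V|^{2m-1}\int_0^1S^{m-1-m\beta}\,dS .
\end{align*}
The last integral is finite. This completes the proof of Theorem \ref{thtext}.
\end{proof}

\section{Proofs for conical tips}\label{conesec}

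We now assume $(\ast\ast)$. Fix $V\ne0$, and let $\omega=\omega_t(V)$ and $\Lambda=(3A+1/\alpha)|V|^2$.

We begin with the limiting object. Let $\nu_V$ be the measure $g_0|V-W|\,dW\,dS\,dB$ on \eqref{cyl}. Let $\cT$ be the branching tree in which the root has velocity $V$, and the marks $(V_k,S_k,B_k)$ of the children of a vertex $j$ form a Poisson process with intensity $\nu_{V_j}$. The same $\Lambda$ is used at every vertex. Speeds decrease along each branch, so the expected size of generation $n$ is at most $C_V^n/n!$ for some constant $C_V$. Hence $\cT$ is finite almost surely.

Say that a child $k$ \emph{hits} its parent $j$ if
\begin{equation}\label{hit}
\alpha|B_k|<S_k(|V_j|^2-|V_k|^2)/2 .
\end{equation}
Starting from the leaves, and with $\min\emptyset=\infty$, define death times
$$
\zeta_j=\min\{S_k:k\hbox{ hits $j$ and }\zeta_k>S_k\}.
$$
Put $f(V,S)=\Pr(\zeta_{\rm root}>S)$ and $f(0,S)=1$. Enlarging $\Lambda$ only adds children that do not hit, so it does not change $f$. The subtrees of the children of the root are independent, so Poisson thinning gives \eqref{kin}. Uniqueness follows from Gronwall's inequality in $S$, applied to the supremum over a ball of velocities of the difference of two solutions. For $0<b\le1$, a change of variables shows that $f(b^{-\beta}V,bS)$ also solves \eqref{kin}. Hence $f(V,S)=f(S^\beta V,1)$.

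The \emph{cluster} of $\omega$ consists of $\omega$, its children in $\Pi$, their children in $\Pi$, and so on. If it is finite and each member other than $\omega$ has only one parent, we regard it as a tree and mark each child with its coordinates relative to its parent.

\begin{lemma}\label{tree}
The cluster is a tree with probability tending to 1, and its law converges in total variation to that of $\cT$.
\end{lemma}

\begin{proof}
Order siblings by speed, and fix a finite tree shape. With respect to the product of the measures $\nu_{V_j}$ over the edges $(j,k)$, the marks of $\cT$ have density $\exp(-\sum_j\|\nu_{V_j}\|)$ on this shape, where $\|\cdot\|$ is total mass. The marks determine the positions and leading tips of seeds $\omega_j$. By the Mecke formula and \eqref{jac}, the corresponding density for the cluster is
$$
1\{\hbox{no further parent--child relations hold}\}\;
\exp\Bigl(-\mu\Bigl(\bigcup_j\cC(\omega_j)\Bigr)\Bigr)\prod_{k\ne{\rm root}}\frac{g(\ep V_k)}{g_0}.
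$$
For almost all marks the $V_j$ are distinct. The pairwise intersections of the sets $\cC(\omega_j)$ then have vanishing measure by Lemma \ref{recoll}, so the measure of the union tends to $\sum_j\|\nu_{V_j}\|$.

Given two nonadjacent vertices, name them $j$ and $k$ so that $k$ is not a descendant of $j$. The mark of $j$ affects neither $\omega_k$ nor the parent of $j$. Applying Lemma \ref{recoll} to that parent and $\omega_k$ shows that the indicator tends to 1 for almost all marks. So the densities converge almost everywhere. The limit has total mass 1 when summed over shapes, and Scheff\'e's lemma finishes the proof.
\end{proof}

Next we show that near an intact tip the surface of the film is no lower than a round cone, while no grain can rise above its own cone.

\begin{lemma}\label{cone}
Let $\theta_k=O(\ep)$ and $0<s\le2t$. Let $z=(x,y)\in H$ satisfy $|z-x_k-sp_k|=O(\ep^2t)$, and put
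$$
\Gamma_k=s(1-\cos\theta_k)+\alpha|x-x_k-sv_k| .
$$
\begin{itemize}
\item[(i)] If $z\in G_k$ and $T(z)=s$, then $D(z)\ge\Gamma_k-o(\ep^2t)$.
\item[(ii)] Fix $\delta>0$. If $s\ge\delta t$, $y\le s\cos\theta_k$, and the tip of $k$ is intact at time $s$, then $D(z)\le\Gamma_k+o(\ep^2t)$.
\end{itemize}
The errors are uniform over all films, given $\delta$ and the implied constants.
\end{lemma}

\begin{proof}
(i) Let $\Delta=z-x_k-sp_k$. Since $K_k$ lies in its cone at $p_k$, we have $-\Delta\cdot p_k\ge\alpha|\Delta-(\Delta\cdot p_k)p_k|$. Replacing $p_k$ by $\e$ changes each side by $O(\ep^3t)$, and $-\Delta\cdot\e=D(z)-s(1-\cos\theta_k)$.

(ii) Fix $\alpha'>\alpha$. By $(\ast\ast)$ there is $b\in(0,1/\alpha')$ such that, for every unit vector $\xi\in\R^m$, the vector $w=(b\xi,1-\alpha'b)$ lies in $K_i$ whenever $\theta_i$ is below a fixed positive threshold. Write $x-x_k-sv_k=\rho\xi$ with $\rho\ge0$. Put $\lambda=\rho/b$, and define $s'$ by
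$$
s'\cos\theta_k+\lambda(1-\alpha'b)=y .
$$
Then $0\le s-s'=O(\ep^2t)$. The point $z_0=x_k+s'p_k$ has $T(z_0)=s'$. The point $z_1=z_0+\lambda w$ differs from $z$ by $(s'-s)v_k=O(\ep^3t)$.

By \eqref{lip}, on the segment from $z_0$ to $z_1$ we have $D=O(\ep^2t)$ and $T\ge\delta t/2$. By \eqref{lagbd}, every grain that meets this segment has tilt $O(\ep)$. So (G2) applies for large $t$ and gives $T(z_1)\le s'+\lambda$. Using \eqref{lip} once more,
$$
D(z)\le s'+\lambda-y+O(\ep^3t)=s'(1-\cos\theta_k)+\alpha'\rho+O(\ep^3t).
$$
Since $s'\le s$, $\rho=O(\ep^2t)$, and $\alpha'>\alpha$ is arbitrary, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thcone}]
Let $1/\delta$ be an integer. Call a marked tree \emph{$\delta$-regular} if:
\begin{itemize}
\item all speeds $|V_j|$ exceed $\delta$;
\item the numbers $0,1,2$ and all the $S_k$ are more than $2\delta$ apart from one another;
\item on every edge, $|V_j-V_k|>\delta$ and the two sides of \eqref{hit} differ by more than $\delta$.
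\end{itemize}
The probability that $\cT$ is $\delta$-regular tends to 1 as $\delta\to0$.

We also need to exclude growth paths that lie far below the tips. For a member $j$ of the cluster with $|V_j|>\delta$, apply Lemma \ref{escape} with $2t$ in place of $t$, with
$$
\varphi=\min\{a(2t)^{-\beta},\delta\ep/8\},\qquad d=L\ep^2t,
$$
where $L$ is a large constant, and with $J$ each of the $4/\delta$ consecutive intervals of length $\delta t/2$ in $[0,2t]$. Here $X\ge c_\delta L^{m-1}$. Let $\mathcal E$ be the event that all the resulting test sets contain isolated seeds.

To bound $\Pr(\mathcal E^c)$, apply the Mecke formula to chains of children leading from $\omega$ to $j$. The seeds of such a chain have tilts above $\varphi$, so adding them does not affect isolation. Chains of length $n$ have total measure at most $C_V^n/n!$, because their tilts decrease. Hence
$$
\Pr(\mathcal E^c)\le C\delta^{-1}e^{C_V}\exp(-c\,c_\delta L^{m-1}),
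$$
which is less than $\delta$ if $L$ is large enough. Fix such an $L$. Lag is nondecreasing along growth paths, so on $\mathcal E$,
\begin{equation}\label{shallow}
\hbox{a growth path of $j$ defined up to time $s+\delta t\le2t$ has }D(\gamma(s))<L\ep^2t .
\end{equation}

Suppose now that $\mathcal E$ occurs, the cluster is a $\delta$-regular tree, and $t$ is large. For a child $k$ of $j$ and $s=S_kt+O(\ep t)$,
\begin{equation}\label{gap}
s(\cos\theta_k-\cos\theta_j)=\ep^2t\,S_k(|V_j|^2-|V_k|^2)/2+o(\ep^2t).
\end{equation}
We prove by induction from the leaves that for every vertex $j$:
\begin{itemize}
\item[(a)] if $\zeta_j<\infty$, then $j$ is not alive at time $(\zeta_j+\delta)t$;
\item[(b)] the tip of $j$ is intact at time $(\min\{\zeta_j,2\}-\delta)t$.
\end{itemize}

For (a), let $k$ be the child with $\zeta_j=S_k$, and put $s=S_kt$. By regularity $\min\{\zeta_k,2\}>S_k+2\delta$, so by (b) for $k$, the tip of $k$ is intact at time $s$. Suppose $j$ has a growth path $\gamma$ up to time $s+\delta t$, and let $z=\gamma(s)$. By \eqref{shallow} and \eqref{lagbd}, $z$ is within $O(\ep^2t)$ of $x_j+sp_j$, and hence of $x_k+sp_k$. By Lemma \ref{geom} its height is at most $s\cos\theta_j<s\cos\theta_k$. Part (i) of Lemma \ref{cone} for $j$ and part (ii) for $k$ give $\Gamma_j\le\Gamma_k+o(\ep^2t)$. By the triangle inequality and \eqref{sep},
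$$
s(\cos\theta_k-\cos\theta_j)\le\alpha\ep^2t|B_k|+o(\ep^2t).
$$
In view of \eqref{gap} and regularity, this contradicts the fact that $k$ hits $j$.

If (b) fails, Lemma \ref{intact} gives a time $s<(\min\{\zeta_j,2\}-\delta)t$ and a seed $k$ such that $z=x_j+sp_j\in G_k$ and $T(z)=s$. By \eqref{threat} and the choice of $\Lambda$, $k$ is a child of $j$. By \eqref{sep} and regularity, $s=S_kt+O(\ep t)$. Since $D(z)=s(1-\cos\theta_j)$, part (i) of Lemma \ref{cone} gives
$$
s(\cos\theta_k-\cos\theta_j)\ge\alpha\ep^2t|B_k|-o(\ep^2t).
$$
By \eqref{gap} and regularity, $k$ hits $j$. As $S_k<\zeta_j$, the definition of $\zeta_j$ forces $\zeta_k\le S_k$, and so $\zeta_k<S_k-2\delta$. By (a) for $k$, grain $k$ is not alive at time $s$. This contradicts $z\in G_k$ and $T(z)=s$, and completes the induction.

Since $|\zeta_{\rm root}-1|>2\delta$, (a) and (b) show that $\omega$ is alive at time $t$ exactly when $\zeta_{\rm root}>1$. Letting $t\to\infty$ with Lemma \ref{tree}, and then $\delta\to0$, we obtain $q_t(\omega_t(V))\to f(V,1)$. The probabilities of the events we used depend on $\omega$ only through $V$. Finally, substitute $v=\ep V$ in the integral defining $n(t)$. By \eqref{qupper}, tilts above $\theta_0$ are negligible and dominated convergence applies, so $t^{m\beta}n(t)\to g_0\int f(V,1)\,dV$. The limit is positive and finite by Theorem \ref{thdens}.
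\end{proof}

\section{Discussion}\label{discsec}

We have shown that in three dimensions the grain size and the relief of a film grown from randomly oriented seeds are both of order $t^{2/5}$, and that the texture narrows like $t^{-2/5}$. The exponents are the same for cubes, octahedra and all other convex polyhedra, since the only feature of the shape that matters is that its farthest points are corners. They are also insensitive to the details of the growth rule: the proofs of Theorems \ref{thdens}--\ref{thlag} use (G2) only through \eqref{lip} and Lemma \ref{intact}. The cubic tail in Theorem \ref{thtext} gives a prediction for measured textures that is independent of the grain size law.

We have proved that $t^{4/5}n(t)$ converges only for conical tips. For polyhedra we have bounded it above and below, and convergence remains open. A polyhedral grain may survive an encounter in several pieces, so a kinetic equation for it would have to keep track of more than the tilt. We have also not addressed uniqueness of the film, or smooth crystals, for which $(\ast)$ fails and a growth path can swerve at a much smaller cost in height.

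\section*{References}
\frenchspacing

\mn
Kolmogorov, A.N. (1949) On the problem of ``geometric selection'' of crystals. {\it Dokl. Akad. Nauk SSSR} 65, 681--684.

\mn
Krapivsky, P.L., Nazarov, L.I., and Tamm, M.V. (2019) Geometrical selection in growing needles. {\it J. Stat. Mech.}, 073206.

\mn
Lanford, O.E. (1975) Time evolution of large classical systems. In {\it Dynamical Systems, Theory and Applications}, Lecture Notes in Physics 38, 1--111. Springer.

\mn
Last, G., and Penrose, M. (2017) {\it Lectures on the Poisson Process.} Cambridge University Press.

\mn
Ophus, C., Luber, E., and Mitlin, D. (2009) Simulations of faceted polycrystalline thin films: asymptotic analysis. {\it Acta Materialia} 57, 1327--1336.

\mn
Smereka, P., Li, X., Russo, G., and Srolovitz, D.J. (2005) Simulation of faceted film growth in three dimensions: microstructure, morphology and texture. {\it Acta Materialia} 53, 1191--1204.

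\mn
Spohn, H. (1978) The Lorentz process converges to a random flight process. {\it Comm. Math. Phys.} 60, 277--290.

\mn
Thijssen, J.M. (1995) Simulations of polycrystalline growth in 2+1 dimensions. {\it Phys. Rev. B} 51, 1985--1988.

\mn
Thijssen, J.M., Knops, H.J.F., and Dammers, A.J. (1992) Dynamic scaling in polycrystalline growth. {\it Phys. Rev. B} 45, 8650--8656.

\mn
van der Drift, A. (1967) Evolutionary selection, a principle governing growth orientation in vapour-deposited layers. {\it Philips Res. Rep.} 22, 267--288.

\end{document}
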